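\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\scal}{\mathcal{S}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\phi}{\varphi}

\newtheorem{maintheo}{{\sc Theorem}}
\newtheorem{mainprop}{{\sc Proposition}}
\newtheorem{mainlem}{{\sc Lemma}}
\newtheorem{maindefin}{{\sc Definition}}
\newtheorem{theo}{{\sc Theorem}}[section]
\newtheorem{lem}[theo]{{\sc Lemma}}
\theoremstyle{remark}
\newtheorem{rem}[theo]{{\sc Remark}}

\title[Nodal sets, geodesics and the maximum principle]
{Intersections of complex nodal sets and geodesics via the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Zelditch says that on a real analytic surface with ergodic
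geodesic flow, the complex zeros of almost all eigenfunctions along an
asymmetric periodic geodesic concentrate on the real geodesic and
equidistribute there. We give a short proof. Like the original, it starts
from the quantum ergodic restriction theorem in the real domain. In the
complex domain it replaces all of the microlocal analysis by two maximum
principle arguments and one shift of contour. Periodicity is not used, so
the conclusion also holds for non-periodic geodesics, with no translation
of the origin.
\end{abstract}

\maketitle

The subject of this note is Zelditch's equidistribution theorem
\cite[Theorem 1]{Z3} for the points where a complexified geodesic meets the
complex nodal set of an eigenfunction. Throughout, $(M,g)$ is a compact
connected real analytic Riemannian surface without boundary, $G^t$ is its
geodesic flow, and $\{\phi_j\}$ is a real orthonormal basis of $L^2(M)$ with
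$$\Delta\phi_j=\lambda_j^2\phi_j,\qquad 0=\lambda_0<\lambda_1\le\lambda_2\le\cdots.$$
Geodesics are parametrized by arc length. We discard the finitely many $j$
with $\lambda_j<1$.

The theorem takes place in a Grauert tube $M_\epsilon$, a complex
neighborhood of $M$ on which every $\phi_j$ has a holomorphic extension
$\phi_j^\C$ (see \S\ref{GEOM}). A geodesic $\gamma$ extends to a holomorphic
map into $M_\epsilon$, still written $\gamma$, of the strip
$$S_\epsilon=\{z=t+i\tau:\ |\tau|<\epsilon\}.$$
The intersection points are the zeros of
$$f_j(z)=\phi_j^\C(\gamma(z)),\qquad z\in S_\epsilon,$$
and are counted with multiplicity.

\begin{maindefin}\label{EQUI}
The intersection points \emph{condense and equidistribute on $\gamma$} along
$\scal\subset\N$ if
\begin{equation}\label{LIMIT}
\lim_{j\to\infty,\ j\in\scal}\ \frac1{\lambda_j}\sum_{f_j(z)=0}\theta(z)
=\frac1\pi\int_\R\theta(t)\,dt\qquad\text{for all }\theta\in C_c(S_\epsilon).
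\end{equation}
\end{maindefin}

The hypothesis on $\gamma$ is the asymmetry condition of Toth and Zelditch
\cite{TZ}, which we phrase as in \cite{DZ}. Let $H$ be an embedded arc, or a
periodic geodesic with its finitely many self-intersection points removed.
Let $S^*_HM$ be the set of unit covectors based on $H$, and let
$\iota_H:S^*_HM\to S^*_HM$ reverse the normal component.

\begin{maindefin}\label{ASYM}
$H$ is \emph{asymmetric} if the following set has measure zero in $S^*_HM$:
$$\{\xi\in S^*_HM:\ \text{for some }t\ne0,\ \ G^t\xi\in S^*_HM
\ \text{ and }\ G^t\iota_H\xi=\iota_HG^t\xi\}.$$
\end{maindefin}

This set shrinks when $H$ does, so a subarc of an asymmetric curve is
asymmetric.

\subsection{A key Lemma}
The zeros are recovered from the subharmonic functions
$v_j=\lambda_j^{-1}\log|f_j|$ by the Poincar\'e--Lelong formula: if
$f_j\not\equiv0$, then
\begin{equation}\label{PL}
\frac1{\lambda_j}\sum_{f_j(z)=0}\delta_z
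=\frac1{2\pi}(\partial_t^2+\partial_\tau^2)\,v_j .
\end{equation}
We must therefore find the limit of $v_j$. The upper bound involves no
dynamics.

\begin{mainlem}\label{UPPER}
For each $R\in(0,\epsilon)$ there is a constant $C=C(M,g,R)$ such that, for
every geodesic $\gamma$ and every $j$,
$$|f_j(t+i\tau)|\le\|\phi_j\|_{L^\infty(M)}\,
e^{(\lambda_j+C\sqrt{\lambda_j})|\tau|}\qquad(t\in\R,\ |\tau|\le R).$$
\end{mainlem}

The Sobolev embedding $H^2(M)\subset C(M)$ gives
$\|\phi_j\|_{L^\infty(M)}\le C\lambda_j^2$. Hence, with a new constant,
\begin{equation}\label{UB}
|f_j(t)|\le C\lambda_j^2,\qquad
|f_j(t+i\tau)|\le e^{\lambda_j|\tau|+C\sqrt{\lambda_j}}
\qquad(t\in\R,\ |\tau|\le R).
\end{equation}

\subsection{Statement of results}

\begin{maintheo}[Zelditch]\label{PER}
Suppose that $G^t$ is ergodic and that $\gamma$ is an asymmetric periodic
geodesic. Then the intersection points condense and equidistribute on
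$\gamma$ along a set $\scal\subset\N$ of density one.
\end{maintheo}

An asymmetric periodic geodesic contains an embedded asymmetric arc, so
Theorem \ref{PER} is a special case of the next statement.

\begin{maintheo}\label{ALL}
Suppose that $G^t$ is ergodic. Let $\gamma$ be any geodesic such that
$\gamma(I)$ is an embedded asymmetric arc for some bounded open interval
$I\neq\emptyset$. Then the intersection points condense and equidistribute on
$\gamma$ along a set $\scal\subset\N$ of density one.
\end{maintheo}

For non-periodic $\gamma$, \cite[Theorem 2]{Z3} treats the zeros of
translates $f_j(\cdot+N_j)$, where the $N_j\in\R$ may be unbounded. Theorem
\ref{ALL} shows that one can take $N_j=0$. It follows from \eqref{PL} and the
following growth law.

\begin{mainprop}\label{GROWTH}
Under the hypotheses of Theorem \ref{ALL}, $v_j\to|\tau|$ in
$L^1_{loc}(S_\epsilon)$ along a set $\scal$ of density one.
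\end{mainprop}

\subsection{Discussion of the proofs}
As in \cite{Z3}, ergodicity and asymmetry enter only through the quantum
ergodic restriction (QER) theorem of \cite{TZ,DZ}, which we quote as Theorem
\ref{QER}. That theorem concerns $L^2$ norms on real curves in smooth
surfaces, and says nothing about analytic continuation or zeros. It shows
that $f_j$ has mass on $I$ at frequencies close to $\pm\lambda_j$. One shift
of contour converts this into maximal growth at a single point.

\begin{mainlem}\label{LOWER}
Under the hypotheses of Theorem \ref{ALL}, let $\scal$ be the set given by
Theorem \ref{QER}. For each $\tau\in(0,\epsilon)$ there is a compact interval
$J\subset\R$ such that
$$\liminf_{j\to\infty,\ j\in\scal}\ \max_{t\in J}v_j(t+i\tau)\ge\tau.$$
\end{mainlem}

One point is enough, because the majorant $|\tau|$ is \emph{harmonic} in the
upper half of the strip. If $v$ is a limit of the $v_j$, then $v-\tau$ is
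subharmonic there, non-positive by Lemma \ref{UPPER}, and zero somewhere by
Lemma \ref{LOWER}. So it vanishes identically.

The only earlier proof we know is that of \cite{Z3}; see also the account in
\cite[\S11.3]{Z4}. It uses microlocal analysis in the complex domain twice.
First, maximal growth is spread along horizontal lines by means of
\cite[Proposition 2]{Z3}, which asserts that the normalized measures
$|f_j(t+i\tau)|^2dt$ tend to Lebesgue measure. This step occupies much of
that paper and relies on Szeg\H{o} projectors, the complexified wave group
and the Toeplitz symbol calculus. The preceding paragraph replaces it (see
also Remark \ref{TORUS}). Second, the upper bound is derived from Boutet de
Monvel's theorem that the complexified Poisson kernel is a Fourier integral
operator with complex phase \cite{Bou,Z2,Le,St}. That route gives a power of
$\lambda_j$ in place of the factor $e^{C\sqrt{\lambda_j}}$ in \eqref{UB}, but
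such precision is not needed. We prove Lemma \ref{UPPER} directly, by reading
the eigenvalue equation at the maximum point of a weighted modulus of
$\phi_j^\C$. Apart from QER and the existence of the tube, we use only
textbook analysis.

Several ideas are borrowed. The use of \eqref{PL} together with compactness
of subharmonic functions follows \cite{NV,SZ,Z1,Z3}, and the insight that
QER forces maximal growth through the top frequencies is from \cite{Z3}.
Passing from extremal growth at one point to a limit law for zeros is
classical in theorems of Jentzsch--Szeg\H{o} type for polynomials; see
\cite{BSS}. Localizing with an analytic factor whose exponent is proportional
to $\lambda$ is the standard device of the FBI transform \cite{Sj}. We have
not seen the proof of Lemma \ref{UPPER} elsewhere, but it is in the spirit of
Zerner's lemma on non-characteristic boundaries \cite{Zer} and of the
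viscosity method for logarithms of solutions \cite{EI}.

\subsection{Generalizations}
The proof of Lemma \ref{UPPER} is the same in every dimension. From QER we
use only that the norm in \eqref{QERF} stays away from zero, for one pair of
cutoffs and for functions $\psi$ supported arbitrarily near $-1$. The limit
\eqref{LIMIT} therefore holds for any sequence of real eigenfunctions on an
analytic surface with this property, whether or not the flow is ergodic.

\section{Geodesics in Grauert tubes}\label{GEOM}

Let $M_\C$ be a complexification of $M$. The standard facts needed to state
the theorems are the following. They hold for all small $\epsilon>0$
\cite{GS,LS,Bou}.
\begin{itemize}
\item Every geodesic extends to a holomorphic map $S_\epsilon\to M_\C$, and
the formula $E(\tau\gamma'(t))=\gamma(t+i\tau)$ defines a diffeomorphism $E$
of $\{\xi\in TM:|\xi|<\epsilon\}$ onto an open set $M_\epsilon\subset M_\C$.
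\item The metric $g$, its inverse $(g^{ab})$ and all the $\phi_j$ extend
holomorphically to $M_\epsilon$.
\end{itemize}
We fix any $\epsilon$ for which they hold. (The closed tubes and strips of
\cite{Z3} are covered by taking a slightly larger open one.) The equation
$\Delta\phi_j^\C=\lambda_j^2\phi_j^\C$ holds on $M_\epsilon$ by analytic
continuation, where in holomorphic coordinates
\begin{equation}\label{LAP}
\Delta=-\sum g^{ab}\partial_a\partial_b+\sum\beta^a\partial_a,
\qquad\partial_a=\partial/\partial\zeta_a,
\end{equation}
with holomorphic coefficients.

The tube function $r$, written $\sqrt\rho$ in \cite{Z3}, is defined by
$r(E(\xi))=|\xi|$. It is smooth off $M$, the sets $\{r\le s\}$ with
$s<\epsilon$ are compact, and $r(\gamma(t+i\tau))=|\tau|$. It satisfies a
well-known eikonal equation, which is a complex form of the Gauss lemma.

\begin{lem}\label{EIK}
On $M_\epsilon\setminus M$ we have
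$\sum g^{ab}\,\partial_ar\,\partial_br=-\frac14$.
\end{lem}

\begin{proof}
Let $V$ be a tangent vector at $\gamma(i\tau)$, where $\tau>0$, and put
$\kappa=dr(V)$. Since $E$ is a diffeomorphism, $V$ is the velocity at $s=0$
of a curve $s\mapsto\gamma_s(i(\tau+\kappa s))$, where $\gamma_s$ is a smooth
family of unit speed geodesics with $\gamma_0=\gamma$. Thus
$$V=Y(i\tau)+i\kappa\,\gamma'(i\tau),\qquad
Y(z):=\partial_s\gamma_s(z)|_{s=0}.$$
On the real axis $g(\gamma',\gamma')=1$, and $g(\gamma',Y)$ is a real
constant because its derivative is
$\frac12\partial_s\,g(\gamma_s',\gamma_s')=0$. Both functions are holomorphic
on $S_\epsilon$, so they keep these values at $i\tau$. It follows that
$\Im g(\gamma',V)=\kappa=\Re(2\partial r(V))$. A complex linear form is
determined by its real part, so $2\partial r=-i\,g(\gamma',\cdot)$. Hence
$4\sum g^{ab}\partial_ar\,\partial_br=-g(\gamma',\gamma')=-1$.
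\end{proof}

\section{Growth of complexified eigenfunctions: Proof of Lemma \ref{UPPER}}

Write $\phi=\phi_j^\C$ and $\lambda=\lambda_j$, and for $0\le s<\epsilon$ put
$$m(s)=\max_{r=s}\log|\phi|
=\sup_\gamma\ \sup_{t\in\R}\ \log|\phi(\gamma(t+is))|.$$
Each $\phi\circ\gamma$ is bounded on closed substrips, so $m$ is convex by
the three lines theorem. It is finite since $\phi\not\equiv0$, and
$m(0)=\log\|\phi\|_{L^\infty(M)}$. By convexity it suffices to find one point
$s_0>R$ at which the right derivative of $m$ is at most
$\lambda+C\sqrt\lambda$.

Fix $R'\in(R,\epsilon)$ and the barrier
$$w(s)=\frac1{s-R}+\frac1{R'-s},\qquad R<s<R'.$$
If $d$ is the distance from $s$ to the nearer endpoint, then
$0<w''\le4d^{-3}$ and $|w'|\ge d^{-2}-C$. Therefore
\begin{equation}\label{BARRIER}
|w'|+w''\le C(1+|w'|)^{3/2}.
\end{equation}
The function $\log|\phi|-w(r)$ tends to $-\infty$ at the boundary of the
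shell $\{R<r<R'\}$. So it attains a finite maximum at some point $\zeta_0$ of
the shell. Put $s_0=r(\zeta_0)$ and $p=w'(s_0)$. Then $m-w$ is maximal at
$s_0$, so the right derivative of $m$ at $s_0$ is at most $p$. It remains to
bound $p$.

Cover the closed shell once and for all by finitely many compact subsets of
holomorphic charts, and work in one containing $\zeta_0$. The constants below
then depend only on $M,g,R,R'$. Near $\zeta_0$ write $\phi=e^F$ with $F$
holomorphic, so that $\Re F-w(r)$ has a local maximum at $\zeta_0$. Its first
derivatives vanish, which gives
\begin{equation}\label{FIRST}
\partial_aF(\zeta_0)=2p\,\partial_ar(\zeta_0).
\end{equation}
Its second derivative along the real line through $\zeta_0$ in a direction
$V\in\C^2$ is non-positive. By \eqref{BARRIER} this gives
$$\Re\sum\partial_a\partial_bF(\zeta_0)\,V^aV^b\le C(1+|p|)^{3/2}|V|^2.$$
Replacing $V$ by $e^{i\alpha}V$ multiplies the sum by $e^{2i\alpha}$, so the
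same bound holds for the modulus of the sum. By polarization,
\begin{equation}\label{SECOND}
|\partial_a\partial_bF(\zeta_0)|\le C(1+|p|)^{3/2}.
\end{equation}
Now divide $\Delta\phi=\lambda^2\phi$ by $\phi$ and evaluate at $\zeta_0$.
By \eqref{LAP}, \eqref{FIRST}, \eqref{SECOND} and Lemma \ref{EIK},
$$\lambda^2
=-\sum g^{ab}\big(\partial_aF\,\partial_bF+\partial_a\partial_bF\big)
+\sum\beta^a\partial_aF
=p^2+O\big((1+|p|)^{3/2}\big).$$
If $p>\lambda\ge1$, then
$p^{3/2}(\sqrt p-\sqrt\lambda)\le p^2-\lambda^2\le Cp^{3/2}$, so
$\sqrt p\le\sqrt\lambda+C$. In all cases $p\le\lambda+C\sqrt\lambda$. \qed

\section{Growth from the top frequencies: Proof of Lemma \ref{LOWER}}
\label{TOP}

Fix $\tau\in(0,\epsilon)$. Since $\Re(t+i\tau)^4$ is a monic quartic in $t$,
there is $T>0$ with
\begin{equation}\label{QUARTIC}
\tau-\Re(t+i\tau)^4\le T^2-1-t^2\qquad(t\in\R).
\end{equation}
We take $J=\overline I+[-T,T]$.

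Choose $\chi_0,\chi_1\in C_c^\infty(I)$ with $\chi_0\not\equiv0$ and
$\chi_1=1$ near $\supp\chi_0$. Given $\delta\in(0,1)$, choose a non-zero
$\psi\in C_c^\infty((-1,-1+\delta))$ and put
$$k(z)=\frac1{2\pi}\int\psi(\sigma)e^{-i\sigma z}\,d\sigma.$$
This function is entire, is rapidly decreasing on $\R$, and satisfies
\begin{equation}\label{KERNEL}
|k(z)|\le Ce^{-(1-\delta)\Im z}\qquad(\Im z\ge0).
\end{equation}
With $D=-i\,d/dt$, Fourier inversion gives
$\psi(D/\lambda)u(s)=\int u(s+t)\,\lambda k(\lambda t)\,dt$. From now on
$j\in\scal$ is large, $f=f_j$ and $\lambda=\lambda_j$. The constants $c,C>0$
may depend on all the choices just made, but not on $j$.

The limit in Theorem \ref{QER} is positive. Hence there is a point
$s=s_j\in\supp\chi_0$ at which
$$\Big|\int_\R\chi_1(s+t)\,f(s+t)\,\lambda k(\lambda t)\,dt\Big|\ge2c.$$
We trade the cutoff for an analytic one. Both $\chi_1(s+t)$ and
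$e^{-\delta\lambda t^4}$ differ from $1$ by at most $C\lambda t^4$ for all
real $t$. By the first bound in \eqref{UB}, replacing the former by the
latter changes the integral by at most
$$C\lambda^2\int_\R\lambda t^4\,\lambda|k(\lambda t)|\,dt=O(\lambda^{-1}).$$
Thus
$$\Big|\int_\R f(s+z)\,\lambda k(\lambda z)\,e^{-\delta\lambda z^4}\,dz\Big|\ge c.$$
The integrand is holomorphic in $S_\epsilon$. On $0\le\Im z\le\tau$ the
factors $f(s+z)$ and $k(\lambda z)$ are bounded, and the last factor decays
rapidly and uniformly as $|\Re z|\to\infty$. So we may move the contour to
$\Im z=\tau$, where \eqref{KERNEL} and \eqref{QUARTIC} give
$$c\le C\lambda\int_\R e^{-\lambda\tau}|f(s+t+i\tau)|\;
e^{\delta\lambda(T^2-1-t^2)}\,dt.$$
By the second bound in \eqref{UB}, the range $|t|>T$ contributes
$O(\lambda e^{C\sqrt\lambda-\delta\lambda})=o(1)$. For $|t|\le T$ we have
$s+t\in J$. Therefore
$$\frac c2\le C\lambda\,e^{-\lambda\tau+\delta\lambda T^2}\,
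\max_{t\in J}|f(t+i\tau)|,$$
and so $\liminf_{j\in\scal}\max_{t\in J}v_j(t+i\tau)\ge\tau-\delta T^2$.
Since $T$, $J$ and $\scal$ do not depend on $\delta$, we may let
$\delta\to0$. \qed

\section{Equidistribution: Proof of Proposition \ref{GROWTH} and of the
Theorems}

We use the compactness theorem for subharmonic functions
\cite[Theorem 4.1.9]{Ho}.

\medskip
{\it Let $u_j$ be subharmonic on a connected open set $X\subset\C$ and
uniformly bounded above on each compact set. Unless $u_j\to-\infty$ uniformly
on every compact set, some subsequence converges in $L^1_{loc}(X)$ to a
subharmonic function $u$. Along that subsequence,
$\limsup\max_Ku_j\le\max_Ku$ for every compact $K\subset X$.}

\subsection{Proof of Proposition \ref{GROWTH}}
Fix $\tau_0\in(0,\epsilon)$, take $\scal$ and $J$ from Lemma \ref{LOWER}, and
put $K=J+i\tau_0$. By \eqref{UB} and Lemma \ref{LOWER}, every subsequence of
$\{v_j\}_{j\in\scal}$ has a further subsequence converging in
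$L^1_{loc}(S_\epsilon)$ to a subharmonic function $v$ with
$$v\le|\tau|\ \text{ almost everywhere},\qquad\max_Kv\ge\tau_0.$$
On the half strip $0<\tau<\epsilon$ the function $v-\tau$ is subharmonic. By
the sub-mean value inequality it is $\le0$ at every point, and it attains the
value $0$ on $K$. By the strong maximum principle it vanishes on the whole
half strip. Since $f_j$ is real on $\R$, we have $v_j(\bar z)=v_j(z)$, so
$v=|\tau|$ almost everywhere in $S_\epsilon$. This limit does not depend on
the subsequence, and the Proposition follows. \qed

\subsection{Completion of the proof of Theorems \ref{PER} and \ref{ALL}}
By Lemma \ref{LOWER}, $f_j\not\equiv0$ for large $j\in\scal$. Proposition
\ref{GROWTH} and \eqref{PL} give, in the sense of distributions on
$S_\epsilon$,
$$\frac1{\lambda_j}\sum_{f_j(z)=0}\delta_z\ \longrightarrow\
\frac1{2\pi}(\partial_t^2+\partial_\tau^2)|\tau|
=\frac1\pi\,dt\otimes\delta_0(\tau)\qquad(j\in\scal).$$
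These measures are positive, so their masses on each compact set are bounded.
The convergence therefore extends from smooth to continuous test functions of
compact support, which is \eqref{LIMIT}. This proves Theorem \ref{ALL}, and
with it Theorem \ref{PER}. \qed

\begin{rem}\label{TORUS}
The maximum principle shows that the exponential growth rate is independent
of $t$. It does not yield the finer statement \cite[Proposition 2]{Z3} about
the measures $|f_j(t+i\tau)|^2dt$. In the arXiv version that statement is
made for all analytic metrics, and in that generality it fails. On
$\R^2/(2\pi\Z)^2$ take the eigenfunctions
$\cos nx+\cos((n-1)x)\cos\ell y$, with $\ell$ odd and $2n-1=\ell^2$, and the
geodesic $y=0$. Then $f(z)=\cos nz+\cos((n-1)z)$, and for $\tau>0$
$$4e^{-2n\tau}|f(t+i\tau)|^2\ \longrightarrow\ |1+e^{-\tau+it}|^2.$$
The limit is not constant in $t$, although $n^{-1}\log|f|\to\tau$.
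\end{rem}

\section{Appendix: Quantum ergodic restriction}

Here is the case of the QER theorem used in \S\ref{TOP}.

\begin{theo}[Toth--Zelditch \cite{TZ}, Dyatlov--Zworski \cite{DZ}]\label{QER}
Suppose that $G^t$ is ergodic and that $\gamma(I)$ is an embedded asymmetric
arc. There is a set $\scal\subset\N$ of density one such that, for all
$\chi_0,\chi_1\in C_c^\infty(I)$ and $\psi\in C_c^\infty((-1,1))$,
\begin{equation}\label{QERF}
\lim_{j\to\infty,\ j\in\scal}
\big\|\chi_0\,\psi(D/\lambda_j)(\chi_1f_j)\big\|_{L^2(\R)}^2
=\frac2{\operatorname{vol}(S^*M)}\iint
\frac{|\chi_0(t)\chi_1(t)\psi(\sigma)|^2}{\sqrt{1-\sigma^2}}\,dt\,d\sigma.
\end{equation}
\end{theo}

This is \cite[Theorem 2]{TZ} for the semiclassical pseudo-differential
operator $A_h^*A_h$, where $A_h=\chi_0\psi(hD)\chi_1$ and $h=1/\lambda_j$.
That the curve may be an open arc is explicit in \cite[Theorem 1]{DZ}.

The latter theorem uses one value of $h$ for a whole window
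$1\le h\lambda_j\le1+\eta$, so we record the routine conversion. Let $\omega$
be the right side of \eqref{QERF}. By that theorem and Weyl's law, as
$h\to0$ the mean of $\big|\|A_hf_j\|^2-\omega\big|$ over the window is
$O(\eta)+o(1)$, and the mean of $\|\chi_1f_j\|^2$ tends to a constant
independent of $\eta$. On the window
$\|\psi(hD)-\psi(D/\lambda_j)\|_{L^2\to L^2}=O(\eta)$, so the first estimate
also holds with $A_{1/\lambda_j}$ in place of $A_h$. Summing over consecutive
windows and letting $\eta\to0$ shows that
$\big|\|A_{1/\lambda_j}f_j\|^2-\omega\big|\to0$ in Ces\`aro mean. The usual
diagonal argument, recalled after \cite[Theorem 1]{DZ}, then produces
$\scal$.

\end{document}
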